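# Forward and Backward Lumpings of Stochastic Reaction Networks Are Linear up to Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the coarsest exact lumping of the Markov chain of a mass-action chemical reaction network (CRN) at all states with sufficiently many molecules. A lumping may be an arbitrary partition of the possibly infinite state space, provided it preserves given polynomial observables. We prove that only two mechanisms are available to it: a linear projection of the species counts, and a finite group of affine symmetries of the projected process. For reactions of bounded order, the required number of molecules is polynomial in the size of the network and independent of the rate constants. The projection is computable in polynomial time and is exact at every state. Deciding whether two large states can be lumped is polynomially equivalent to graph isomorphism. The results cover forward lumpings, backward (lossless) lumpings, and the comparison of different networks.

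## 1 Introduction

A CRN with a few dozen reactions can describe a Markov chain with astronomically or infinitely many states. Exact model reduction seeks to merge states without changing the dynamics of the quantities of interest, and to do so by inspecting only the reactions.

Cardelli, Tribastone, Tschaikowski and Vandin [6] introduced forward and backward bisimulations for the deterministic semantics of CRNs, and named their stochastic counterparts as the next step. Later work found the best forward reduction of the Markov chain *among those induced by a partition of the species* [7, 5]. Such reductions are very special. A lumping of the chain need not respect species, need not be linear, and need not be given by a formula. This leaves the question of what the best exact lumping of a network is.

We answer it for large populations. Every network has a largest *linear bisimulation*, whose quotient we call its *reduction* (Section 3). Our main result, Theorem 13 in Section 4, is the following.

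> Once the populations exceed a polynomial threshold, two states of the same network or of different networks are bisimilar if and only if an affine isomorphism of the reductions maps one to the other.

Thus the reduction is a canonical minimal model, and its finite symmetry group accounts for every further lumping of large states. Species with few copies, such as genes, are allowed if they remain visible and range over a finite, strongly connected set of configurations. The result is specific to the stochastic semantics. For differential equations, nonlinear maps can remove more variables than linear ones.

Section 5 computes the reduction in polynomial time. It also shows that bisimilarity of large states is graph-isomorphism complete, hence decidable in quasi-polynomial time. Section 6 applies the results to examples, including a benchmark with 262146 species whose optimal reduction has three variables. Proofs are in the appendix.

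**Related work.** Ordinary and exact lumpability are classical for explicitly given chains [13, 4]. For CRNs, the closest result is the species equivalence of [5], whose authors note that it misses some lumpings induced by symmetries. Stochastic fragments [10, 11] give weak lumpings of rule-based models, and graph automorphisms give lumpings of epidemic processes [18]. These works construct particular lumpings. Our main theorem is a converse that limits what any construction can achieve.

For differential equations, CLUE [17] computes the best linear lumping that preserves given observables. Our algorithm is a stochastic analogue of it. Nonlinear lumping is studied in [14], and the dependence of linear lumping on rate constants in [9].

Without rates, bisimilarity of labelled Petri nets is undecidable [12]. Our proof uses both the polynomial form of the rates and the geometry of the lattice. It is related in spirit to rigidity theorems for Cayley graphs of $\mathbb Z^d$ [3, 16], from which we borrow the idea of following extreme generators. We use no result from those papers.

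## 2 Background

**Notation.** We write $\mathbf 1_q$ for a unit vector. For $x\in\mathbb R^S$ and $\rho\in\mathbb N^S$, set $(x)_\rho=\prod_X x_X(x_X-1)\cdots(x_X-\rho_X+1)$. An integer $\delta\ge2$ is fixed throughout. In algorithmic statements all data are rational.

### 2.1 Stochastic Chemical Reaction Networks

A CRN $(S,R)$ has finitely many species and finitely many reactions $\rho\xrightarrow{\alpha}\pi$, with $\rho\ne\pi$ in $\mathbb N^S$ and $\alpha>0$. Such a reaction takes $x\in\mathbb N^S$ to $x+\pi-\rho$ at rate $\alpha\,(x)_\rho$. Reactions have at most $\delta$ reactants. We are also given a list $h$ of *observables*, which are polynomials of degree at most $\delta$.

The following class contains CRNs and is closed under our reductions.

**Definition 1 (Jump system).** A *jump system* $\mathcal N$ consists of the following data.

- A finite set $Q$ of *modes*, a finite-dimensional real vector space $U$, and a linear surjection $\mu:U\to\mathbb R^Q$. We put $V=\ker\mu$ and $P_q=\mu^{-1}(\mathbf 1_q)$. Elements of $P_q$ are *points* in mode $q$.
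- A finite set $E$ of *edges* $e=(q,v_e,q')$ with $P_q+v_e=P_{q'}$, including the *idle* edges $\iota_q=(q,0,q)$.
- For each edge $e$ leaving $q$, a polynomial *rate* $\lambda_e$ on $P_q$. The rates of the edges leaving $q$ sum to zero.
- A list $h$ of observables, each given by a polynomial on every $P_q$.
- A countable set $\Omega$ of points, called *states*. If $e$ is a non-idle edge leaving the mode of $x\in\Omega$, then $\lambda_e(x)\ge0$, and $\lambda_e(x)>0$ implies $x+v_e\in\Omega$.

All polynomials have degree at most $\delta$. We require that $(Q,E)$ be strongly connected and that $V\subseteq\operatorname{span}\{v_e\}$. The *dimension* of $\mathcal N$ is $\dim V$.

We write $E_{qq'}$ for the edges from $q$ to $q'$, and call such edges *parallel*. A *walk from a point* $x$ is a walk in $(Q,E)$ that starts at the mode of $x$. Its *displacement* is the sum of its vectors $v_e$, and its *endpoint* is $x$ plus the displacement.

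A CRN with initial state $x_0$ gives a jump system as follows. Declare some species *scarce*, possibly none. A mode is a vector of counts of scarce species. A reaction whose scarce reactants are available in mode $q$ leads to a mode $q'$. It gives an edge with vector $(\mathbf 1_{q'}-\mathbf 1_q,\pi-\rho)$ and rate $\alpha\,(x)_\rho$. Equal edges are merged by adding their rates.

Let $Q$ consist of the modes reachable in this way from the mode $q_0$ of $x_0$. We assume that $Q$ is finite and strongly connected. The space $U$ is spanned by $(\mathbf 1_{q_0},x_0)$ and the edge vectors, and $\mu$ is the first projection. The states are the points whose second component is in $\mathbb N^S$, and we identify them with that component.

With no scarce species the assumption on $Q$ is vacuous, so every CRN is covered. There is then one mode, its affine space is the stoichiometric compatibility class of $x_0$, and $V$ is the stoichiometric subspace. The reader may keep this case in mind.

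**Example 2.** Our running example has no scarce species, the observable $x_A+x_B+2x_D$, and the reactions
$$\emptyset\xrightarrow{1}A,\quad \emptyset\xrightarrow{1}B,\quad 2A\xrightarrow{1}D,\quad D\xrightarrow{1}2A,\quad A+B\xrightarrow{1}\emptyset,\quad D+B\xrightarrow{2}A .$$

### 2.2 Lumpability

The generator of a jump system is $(Lu)(x)=\sum_e\lambda_e(x)\,u(x+v_e)$. The sum runs over the edges that leave the mode of $x$ and have nonzero rate at $x$.

**Definition 3 (Forward lumping).** A partition of $\Omega$ is *admissible* if the mode and the observables are constant on each block. It is a *(forward) lumping* if, in addition, $L$ maps block-constant functions to block-constant functions. Equivalently, whenever $x$ and $y$ share a block,
$$\sum_{e:\,x+v_e\in B}\lambda_e(x)=\sum_{e:\,y+v_e\in B}\lambda_e(y)\qquad\text{for every block }B.\tag{1}$$

This is ordinary lumpability. A function is constant on the blocks of a join of partitions exactly when it is constant on the blocks of each. Hence there is a coarsest lumping. We call it *bisimilarity* and write $\sim$.

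Systems with the same modes and equally many observables are compared in the disjoint union of their chains. A lumping restricts to any set of states closed under transitions, and extends from such a set by singleton blocks. So bisimilarity is transitive across systems, and is unchanged if only reachable states are considered.

For a CRN, fix $\eta\in\mathbb R_{>0}^S$ and put $\omega(x)=\prod_X\eta_X^{x_X}/x_X!$. Write the master equation as $\dot p=L^*p$, where $L^*$ is the transpose of $L$.

**Definition 4 (Backward lumping).** An admissible partition is a *backward lumping* if $L^*$ preserves the space of functions $\omega u$ with $u$ block-constant.

A distribution of the form $\omega u$ can be recovered from its block probabilities, so this reduction is lossless. Suppose that $\eta$ is constant and that the blocks record the totals of some classes of species. The form $\omega u$ then gives the uniform multinomial weights within each class. This is the stochastic counterpart of the equal concentrations in [6].

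## 3 Linear Bisimulations

### 3.1 Linear Forward Bisimulation

For a family $F$ of polynomials, each defined on some $P_q$, put
$$\operatorname{Inv}(F)=\{w\in V: f(\cdot+w)=f\text{ for all }f\in F\}.$$
A periodic polynomial in one variable is constant. Thus $\operatorname{Inv}(F)$ is the subspace defined by the linear conditions $\partial_wf=0$.

Let $W\subseteq V$ be a subspace. Two edges $e,e'$ are *$W$-equivalent* if they are parallel and $v_e-v_{e'}\in W$. For a class $C\in E/W$, put $\lambda_C=\sum_{e\in C}\lambda_e$.

**Definition 5 (Linear forward bisimulation).** The subspace $W$ is a *linear forward bisimulation* (LFB) if the observables and all $\lambda_C$, $C\in E/W$, are invariant under translation by $W$. The *quotient* $\mathcal N/W$ is the jump system on $U/W$ with edges $E/W$, rates $\lambda_C$, the induced observables, and the image of $\Omega$ as its states.

The quotient has polynomial rates and can be simulated directly. It need not have mass-action form.

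**Example 6.** In Example 2 put $u=x_A+2x_D$. The kernel of $x\mapsto(u,x_B)$ is an LFB. The quotient has jumps $(1,0)$ and $(0,1)$ at rate 1, and the jump $(-1,-1)$ at rate $x_Ax_B+2x_Dx_B=u\,x_B$. This map does not come from a partition of the species.

**Proposition 7.** *Every jump system has a largest LFB. Its quotient $\bar{\mathcal N}$ has no nonzero LFB, and every state $x$ is bisimilar to its image $\bar x$.*

We call $\bar{\mathcal N}$ the *reduction* of $\mathcal N$. A system with no nonzero LFB is *reduced*.

### 3.2 Linear Backward Bisimulation

Let $\mathcal N$ come from a CRN whose reactions also have at most $\delta$ products. The *reversed system* $\mathcal N^\dagger$ has the same modes, points and states. Whenever $\rho\xrightarrow{\alpha}\pi$ contributes to an edge $(q,v,q')$ of $\mathcal N$, it contributes the rate $\alpha\,\eta^{\rho-\pi}(x)_\pi$ to the edge $(q',-v,q)$ of $\mathcal N^\dagger$. The observables of $\mathcal N^\dagger$ are $h$ together with
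$$\kappa=(\text{total exit rate in }\mathcal N^\dagger)-(\text{total exit rate in }\mathcal N).$$
A *linear backward bisimulation* of $\mathcal N$ is an LFB of $\mathcal N^\dagger$.

**Theorem 8 (Backward lumpings are forward lumpings of the reversal).** *A partition is a backward lumping of $\mathcal N$ if and only if it is a forward lumping of $\mathcal N^\dagger$.*

Consequently, every result below applies to backward lumpings. The calculation behind Theorem 8 is the familiar adjointness of creation and annihilation operators [8]. If there are no scarce species and $\eta$ is complex balanced, then $\kappa=0$, and the calculation gives the product-form stationary measure of [1].

**Example 9.** Take unit rates, $\eta=(1,\dots,1)$, observables $x_Y,x_Z$, and
$$\emptyset\to K,\quad K\to K+A,\quad K\to K+B,\quad A+K\to Y,\quad B+K\to Z .$$
The rates $x_Ax_K$ and $x_Bx_K$ force the forward reduction to keep all five variables. On the other hand, $\kappa=x_Y+x_Z-x_K-1$, and $\operatorname{span}(\mathbf 1_A,\mathbf 1_B)$ is a linear backward bisimulation. It describes the distributions in which $x_A$ and $x_B$ are Poisson with mean 1, independently of each other and of the remaining counts.

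## 4 Reduced Networks and the Coarsest Lumping

**Definition 10 (Isomorphism).** An *isomorphism* from $\mathcal N$ to $\mathcal N'$ is a linear bijection $g:U\to U'$ with $\mu'g=\mu$ such that

- $e=(q,v,q')\mapsto ge=(q,gv,q')$ is a bijection from $E$ to $E'$, and
- $h'\circ g=h$ and $\lambda'_{ge}\circ g=\lambda_e$ for all $e$.

No condition is placed on the sets of states. A *symmetry* is an isomorphism from a system to itself.

With one mode, an isomorphism is an affine change of variables that preserves jumps, rates and observables.

**Proposition 11.** *If $g$ is an isomorphism, $x\in\Omega$ and $gx\in\Omega'$, then $x\sim gx$. A symmetry of a reduced system is determined by its action on the edges. In particular, the symmetry group $G$ of $\bar{\mathcal N}$ is finite. The relation $\bar y\in G\bar x$ is a lumping of $\mathcal N$.*

We now make precise what a large state is.

**Definition 12 (Depth).** A state $x$ has *depth* $N$ if every walk of at most $N$ edges from $x$ ends in a state at which all outgoing non-idle edges have positive rate.

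A CRN state has depth $N$ if every non-scarce species has at least $\delta(N+1)$ copies. If $x$ has depth $N$, then so does $\bar x$.

**Theorem 13 (Rigidity).** *Let $\mathcal N,\mathcal N'$ be jump systems with the same modes and equally many observables. Let the integer $s\ge\delta$ bound the dimension, the number of edges and the number of observables of both reductions. Put*
$$N=(2s)^{2\delta+16}.$$
*Let $x\in\Omega$ and $y\in\Omega'$ be such that $\bar x$ and $\bar y$ have depth $N$. Then $x\sim y$ if and only if some isomorphism $\bar{\mathcal N}\to\bar{\mathcal N}'$ maps $\bar x$ to $\bar y$.*

Call a state *large* if its image in the reduction has depth $N$. A single bisimilar pair of large states therefore forces two networks to have isomorphic reductions.

**Corollary 14 (The reduction is optimal).** *Let $\bar{\mathcal N}$ have dimension $d$ and symmetry group $G$.*

1. *Two large states $x,y$ share a block of the coarsest lumping if and only if $\bar y\in G\bar x$.*
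2. *If $X$ is a finite set of large states with image $\bar X$, then every lumping has at least $|\bar X|/|G|$ blocks that meet $X$.*
3. *Suppose that $\bar{\mathcal N}$ has states of every depth. If the quotient chain of any lumping can be represented in $\mathbb Z^m$ with finitely many jump vectors, then $m\ge d$.*

**Example 15.** The quotient in Example 6 is reduced. Its only nontrivial symmetry exchanges $u$ and $x_B$. Hence the coarsest lumping of the large states records the unordered pair $\{x_A+2x_D,\;x_B\}$. This symmetry appears only after the linear reduction.

**Remark 16.** Neither the depth nor the visibility of the modes can be dropped. All rates in the following examples are 1.

First, take $A\to\emptyset$, $B\to\emptyset$ and $2A\to\emptyset$, with observable $x_A+x_B$. This system is reduced and has no nontrivial symmetry. Yet the states $A$ and $B$, with one molecule each, are bisimilar.

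Second, take one gene with forms $T_0,T_1,T_2$, observables $x_A,x_B$, and reactions
$$T_0\to T_1,\quad T_0\to T_2,\quad T_0\to T_0+A,\quad T_0\to T_0+B,$$
$$T_1+A\to T_0+A,\quad T_2+B\to T_0+B.$$
If blocks could mix modes, then $(T_1,x_A,x_B)$ and $(T_2,x_A,x_B)$ could be merged exactly when $x_A=x_B$. This accidental coincidence persists at arbitrarily large counts.

## 5 Refinement Algorithm and Complexity

The largest LFB is found by a refinement that acts on subspaces instead of partitions.

**Algorithm 1.**

1. Let $F_0$ list the restrictions of the observables to the spaces $P_q$. Put $W_0=\operatorname{Inv}(F_0)$.
2. Obtain $F_{k+1}$ by appending to $F_k$ the polynomials $\lambda_C$ for $C\in E/W_k$. Put $W_{k+1}=\operatorname{Inv}(F_{k+1})$.
3. Repeat step 2 until $W_{k+1}=W_k$, and return $W_k$.

**Theorem 17 (Correctness).** *Algorithm 1 returns the largest LFB after at most $\dim V+1$ rounds. The reduction is computable in polynomial time. For a CRN, this means polynomial in the length of the input and the number of modes.*

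It remains to account for the symmetries.

**Theorem 18 (Bisimilarity is graph-isomorphism complete).** *Bisimilarity of large states of explicitly given jump systems is equivalent to graph isomorphism under polynomial-time many-one reductions. Hardness holds for two states of one CRN with at most two reactants per reaction, no scarce species, and one observed species.*

By Babai's quasi-polynomial algorithm for graph isomorphism [2], one can thus decide in quasi-polynomial time whether two large states lie in the same block of the coarsest lumping. The counts may be written in binary.

## 6 Evaluation

The following two computations can be checked by hand.

**Multisite phosphorylation.** Models M1–M4 of [6] describe a substrate with $k$ identical sites and two enzymes $E$ and $F$. They have $4^k+2$ species. A site is unphosphorylated and free, bound to $E$, phosphorylated and free, or bound to $F$. Let $n_U,n_E,n_P,n_F$ count the sites of each kind, and observe $n_P$.

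On a compatibility class, the triple $(n_E,n_P,n_F)$ determines $n_U$ and the free enzyme counts $x_E,x_F$. It evolves as follows.

| Event | Jump | Total rate |
|---|---|---|
| $E$ binds | $(1,0,0)$ | $\alpha_1x_En_U$ |
| $E$ unbinds | $(-1,0,0)$ | $\alpha_2n_E$ |
| phosphorylation | $(-1,1,0)$ | $\alpha_3n_E$ |
| $F$ binds | $(0,-1,1)$ | $\alpha_4x_Fn_P$ |
| $F$ unbinds | $(0,1,-1)$ | $\alpha_5n_F$ |
| dephosphorylation | $(0,0,-1)$ | $\alpha_6n_F$ |

The first round of Algorithm 1 finds the polynomials $\alpha_4x_Fn_P$ and $\alpha_3n_E+\alpha_5n_F$. So $W_1$ is the kernel of the three counts, and the table shows that it is an LFB. A symmetry preserves $n_P$ and both polynomials, hence all three counts, so $G$ is trivial.

The triple is therefore the coarsest lumping wherever the four site counts and the two free enzyme counts exceed a constant independent of $k$. For $k=9$ the network has 262146 species, and the deterministic species bisimulations of [6] leave 222. That the sites are independent was already observed there, using fragments. Corollary 14 shows that nothing further can be lumped at these states.

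**Comparison with the deterministic semantics.** Observe $Y$ in
$$A\xrightarrow{\alpha}2A,\qquad B\xrightarrow{\beta}\emptyset,\qquad A+B\xrightarrow{1}A+B+Y.$$
The differential equations have a nonlinear reduction to two variables, since $u=x_Ax_B$ satisfies $\dot u=(\alpha-\beta)u$ and $\dot x_Y=u$. No linear map achieves this, because $\operatorname{Inv}(x_Y,x_Ax_B)=0$. The same equality shows that the jump system is reduced. By Corollary 14, every exact lumping of its Markov chain into a process with finitely many jump vectors needs three variables.

## 7 Conclusion

At large populations, the coarsest lumping of a stochastic CRN consists of a linear projection followed by a finite symmetry quotient. The projection is computable in polynomial time, and the symmetry quotient is as hard as graph isomorphism.

The reductions are exact at all states, and only their optimality needs the threshold. We have not optimized that threshold, which is far above realistic molecule counts. Finding its true order is a natural next problem. Another is to classify reductions that are not partitions, such as those that map a state to a distribution over reduced states.

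## Appendix

### A.1 Linear Bisimulations and Refinement

**Proof of Proposition 7 and Theorem 17.** The spaces $W_k$ decrease. Once $W_{k+1}=W_k$, later rounds add no new polynomial. So the sequence is constant from some $k\le\dim V$ on, and its limit is an LFB.

Let $W$ be any LFB. Then $W\subseteq W_0$. If $W\subseteq W_k$, each class in $E/W_k$ is a union of classes in $E/W$, so its total rate is $W$-invariant. Hence $W\subseteq W_{k+1}$. The limit is therefore the largest LFB.

The preimage of an LFB of a quotient is an LFB of the original system, so $\bar{\mathcal N}$ is reduced. The total rate from $x$ into the preimage of a state $z$ of $\bar{\mathcal N}$ equals the rate from $\bar x$ to $z$. Thus the sets consisting of one such $z$ and its preimage form a lumping of the disjoint union, which gives $x\sim\bar x$.

Every member of $F_k$ is an observable or a sum of input rates. Each $W_k$ is thus the kernel of a rational matrix whose size is polynomial in the input, uniformly in $k$. The quotient is obtained by restricting the polynomials to a complement of the final subspace. As $\delta$ is fixed, all this takes polynomial time. ∎

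**Proof of Theorem 8.** Let a reaction $\rho\xrightarrow{\alpha}\pi$ contribute to an edge that enters the mode of $x$. It can lead to $x$ only if $x\ge\pi$, and then only from the state $x'=x-\pi+\rho$. In that case
$$\omega(x')\,\alpha\,(x')_\rho=\alpha\,\frac{\eta^{x-\pi+\rho}}{(x-\pi)!}=\omega(x)\,\alpha\,\eta^{\rho-\pi}(x)_\pi .$$
The right side vanishes if $x\not\ge\pi$. Summing the incoming terms and subtracting the outgoing ones gives
$$L^*(\omega u)=\omega\,(L^\dagger u+\kappa u),$$
where $L^\dagger$ is the generator of $\mathcal N^\dagger$.

For a backward lumping, the choice $u=1$ shows that $\kappa$ is block-constant. The identity then shows that $L^\dagger$ preserves block-constant functions. The converse follows from the same identity. ∎

**Proof of Proposition 11.** An isomorphism preserves the rate between any two points. Hence the pairs $\{x,gx\}$ with $x\in\Omega$ and $gx\in\Omega'$, together with singletons, form a lumping. Likewise, the total rate from $\bar x$ into a $G$-orbit equals that from $g\bar x$ for $g\in G$. This gives the last claim.

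In any system, $\operatorname{Inv}(h,(\lambda_e)_e)$ is an LFB. So in a reduced system
$$\operatorname{Inv}(h,(\lambda_e)_e)=0.\tag{2}$$
Suppose that a symmetry $g$ fixes every edge. Any two points differ by an element of $\operatorname{span}\{v_e\}$, so $gx-x$ is the same vector of $V$ for all points $x$. This vector is zero by (2). Since the points span $U$, $g$ is the identity. ∎

### A.2 Rigidity

By Proposition 7 we may replace both systems by their reductions. Throughout the lemmas below, $\mathcal N$ and $\mathcal N'$ are reduced and $s$ is as in Theorem 13. In particular $|Q|\le|E|\le s$ and $W_s=0$. Primes denote the data of $\mathcal N'$.

We first prove the theorem for *typical* states, whose successors can be sorted in a way that bisimilarity respects. We then show that any counterexample can be moved to a pair of typical states.

We repeatedly use the following consequence of (1).

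**Matching.** Let $x\sim y$ both have depth 0. For every edge $e$ from $x$ there is an edge $e'$ from $y$, with the same target, such that $x+v_e\sim y+v'_{e'}$. Indeed, if $x+v_e\sim x$ we take the idle edge. Otherwise the left side of (1) is positive for the block of $x+v_e$. The same holds with $x$ and $y$ exchanged.

**Frames.** A *frame* at a mode $q_0$ is a choice of vectors $p_q,\tilde p_q\in U$ with $p_{q_0}=0$ and
$$\mu(p_q)=\mathbf 1_q-\mathbf 1_{q_0}=-\mu(\tilde p_q).$$
For $e\in E_{qq'}$ put $c_e=p_q+v_e+\tilde p_{q'}\in V$. Then
$$v_e=p_{q'}-p_q+c_e-c_{\iota_{q'}}.\tag{3}$$
Consequently, if $u=\sum_e\theta_ev_e$, then
$$u=\sum_q\mu(u)_q\,p_q+\sum_e\nu_ec_e\quad\text{for some }\nu\text{ with }\sum_e|\nu_e|\le2\sum_e|\theta_e|.\tag{4}$$
In particular, the $c_e$ span $V$.

In a *walk frame*, $p_q$ and $\tilde p_q$ are displacements of walks with fewer than $s$ edges, from $q_0$ to $q$ and back. Each $c_e$ is then the displacement of a closed walk with fewer than $2s$ edges.

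**Lemma 19 (Interpolation).** *Let $x,y$ be points of $\mathcal N,\mathcal N'$ in mode $q_0$, and fix a frame at $q_0$ in each system. Let $\sigma:E\to E'$ be a bijection that preserves sources, targets and idle edges. Suppose that for every mode $q$ and every $n\in\mathbb N^E$ with $\sum_en_e\le\delta$, the points*
$$z=x+p_q+\sum_en_ec_e,\qquad z'=y+p'_q+\sum_en_ec'_{\sigma e}$$
*satisfy $h(z)=h'(z')$ and $\lambda_e(z)=\lambda'_{\sigma e}(z')$ for all $e$ leaving $q$. Then some isomorphism maps $x$ to $y$.*

*Proof.* Both sides of each equation are polynomials of degree at most $\delta$ in $n$. By Newton interpolation, the equations hold for all $n\in\mathbb R^E$.

Suppose that $\sum_em_ec_e=0$. Replacing $n$ by $n+m$ leaves $z$ unchanged, and $z'$ ranges over all of $P'_q$ as $n$ varies. Hence $\sum_em_ec'_{\sigma e}$ leaves all observables and rates of $\mathcal N'$ invariant, and is zero by (2). The converse implication holds by symmetry. Thus $c_e\mapsto c'_{\sigma e}$ defines a linear bijection $g:V\to V'$.

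The vectors $x+p_q$ form a basis of a complement of $V$. Extend $g$ by $g(x+p_q)=y+p'_q$. Then $gx=y$ and $gz=z'$, and (3) gives $gv_e=v'_{\sigma e}$. ∎

**Typical points.** On $\operatorname{span}\{v_e\}$ we use the norm
$$\|u\|=\min\Big\{\sum_e|\theta_e|: u=\sum_e\theta_ev_e\Big\}.$$
Let $f\in F_s$ be defined on $P_q$, and let $e,e'$ be any two parallel edges. The associated *guard* is the polynomial
$$z\mapsto f(z+v_e-v_{e'})-f(z)\quad\text{on }P_q .$$
Since $|F_s|\le2s^2$, there are at most $2s^4$ guards. Their degree is less than $\delta$.

A point $x$ is *$r$-typical* if each guard has constant sign, in $\{-,0,+\}$, on the points of its domain within distance $r$ of $x$. We need three properties.

- **(T1)** If $r\ge s$, that sign is 0 only when the guard vanishes identically. Indeed, the set of points in question has nonempty interior in $P_q$.
- **(T2)** A point within distance $t\le r$ of an $r$-typical point is $(r-t)$-typical.
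- **(T3)** Isomorphisms preserve $r$-typicality. They are isometries, and by induction on $k$ they match $F_k$ with $F'_k$ and $W_k$ with $W'_k$. Hence they match the guards.

Put $\Lambda=66s^{\delta+7}$ and $r_0=4s^2$.

**Lemma 20 (Typical points are near).** *For every point $x$ and integer $r\ge1$, some walk of at most $\Lambda r$ edges from $x$ ends in an $r$-typical point.*

*Proof.* Take a walk frame at the mode $q_0$ of $x$. Transport each guard $\gamma$ on $P_q$ to $\tilde\gamma=\gamma(\cdot+p_q)$ on $P_{q_0}$. Let $\mathcal D$ consist of the $\tilde\gamma$ and their iterated derivatives along the vectors $c_e$. Consider the conditions
$$|\partial_{c_e}\varphi(z)|\le\frac{|\varphi(z)|}{4r}\qquad(\varphi\in\mathcal D,\ e\in E).\tag{5}$$

Suppose that they hold at $z$. Then every $j$-fold derivative of $\tilde\gamma$ along the $c_e$ has absolute value at most $(4r)^{-j}|\tilde\gamma(z)|$ there. For $u=\sum_e\nu_ec_e$ with $\sum_e|\nu_e|\le2r$, Taylor's formula gives
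$$|\tilde\gamma(z+u)-\tilde\gamma(z)|\le\sum_{j\ge1}\frac{2^{-j}}{j!}\,|\tilde\gamma(z)|\le\tfrac23|\tilde\gamma(z)|.$$
So $\tilde\gamma(z+u)$ has the sign of $\tilde\gamma(z)$. By (4), $z$ is $r$-typical.

Now take $z=x+\sum_e\xi_ec_e$, where the $\xi_e$ are independent and uniform in $\{0,\dots,M-1\}$ and $M=33s^{\delta+5}r$. At most $2s^4(s+\dots+s^{\delta-1})\le4s^{\delta+3}$ of the conditions (5) have a left side that is not identically zero.

Fix one such condition $(\varphi,e)$, and fix all variables except $t=\xi_e$. The condition reads $|\psi'(t)|\le|\psi(t)|/(4r)$ for a polynomial $\psi$ of degree less than $\delta$. It holds if $\psi$ is constant. Otherwise $\psi'/\psi=\sum_\zeta(t-\zeta)^{-1}$, summed over the complex roots. The condition then holds whenever $t$ is at distance at least $4\delta r$ from every root. This excludes at most $8\delta^2r\le8s^2r$ integers.

The probability that some condition fails is thus at most $32s^{\delta+5}r/M<1$. Every possible $z$ is reached by a walk of at most $2s^2M=\Lambda r$ edges. ∎

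**Lemma 21 (Rigidity at typical states).** *Let $x\sim y$ both be $r_0$-typical and have depth $r_0$. Then some isomorphism maps $x$ to $y$.*

*Proof.* A *$t$-pair* is a pair of states $x'\sim y'$ reached from $x$ and $y$ by walks of at most $t$ edges. For $t<r_0$, matching extends a $t$-pair along any edge on either side to a $(t+1)$-pair. Put $t_k=r_0-ks$. We prove the following for $k=0,\dots,s+1$.

> $(\mathrm H_k)$ The lists $F_k$ and $F'_k$ have the same length. They can be enumerated as $(f_i)$ and $(f'_i)$ so that $f_i$ and $f'_i$ belong to the same mode, and $f_i(x')=f'_i(y')$ for every $t_k$-pair in that mode.

Admissibility gives $(\mathrm H_0)$. Assume $(\mathrm H_k)$ with $k\le s$.

*Step 1: invariants defined in every mode.* For a point $z$ put
$$\Phi_i(z)=\max_u f_i(z+u).$$
Here $u$ ranges over the displacements of the walks with exactly $s-1$ edges from the mode of $z$ to the mode of $f_i$. Such walks exist, by strong connectivity and the presence of idle edges. Let $\Phi=(\Phi_i)_i$, and define $\Phi'$ likewise. Matching such walks in both directions and applying $(\mathrm H_k)$ gives
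$$\Phi(x'')=\Phi'(y'')\quad\text{for every }(t_{k+1}+1)\text{-pair }(x'',y'').\tag{6}$$

*Step 2: sorting the edges.* Let $(x',y')$ be a $t_{k+1}$-pair in mode $q$. There is one for every $q$, since $t_{k+1}\ge s$. For $e,e'\in E_{qq'}$ and $u$ as above, the difference
$$f_i(x'+v_e+u)-f_i(x'+v_{e'}+u)$$
is the value of the guard of $(f_i,e,e')$ at a point within distance $r_0$ of $x$. Its sign therefore depends neither on $u$ nor on $x'$. Taking maxima over $u$ shows that $\Phi_i(x'+v_e)-\Phi_i(x'+v_{e'})$ has that same sign.

Sort $E_{qq'}$ lexicographically by $\Phi(x'+v_e)$. The result does not depend on $x'$. By (T1), two edges tie exactly when $v_e-v_{e'}\in\operatorname{Inv}(F_k)=W_k$. We obtain a fixed total order on $E_{qq'}/W_k$. In the same way, $\Phi'$ gives a fixed total order on $E'_{qq'}/W'_k$.

*Step 3: comparing the rates.* By matching and (6),
$$\{\Phi(x'+v_e):e\in E_{qq'}\}=\{\Phi'(y'+v'_{e'}):e'\in E'_{qq'}\}.$$
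So the two ordered sets of classes have the same size. Let $\sigma_k$ be the order-preserving bijection between them, defined in this way for all $q,q'$. It does not depend on the pair $(x',y')$. Equal values have equal ranks, so for every $t_{k+1}$-pair,
$$x'+v_e\sim y'+v'_{e'}\quad\Longrightarrow\quad e'\in\sigma_k([e]).\tag{7}$$

Fix a class $C$ of edges leaving $q$. Let $B$ be the union of the bisimilarity classes of the states $x'+v_e$ with $e\in C$. By (7) and matching in both directions, $y'+v'_{e'}\in B$ exactly when $e'\in\sigma_kC$. For the same reason, $x'+v_e\in B$ exactly when $e\in C$. Summing (1) over the blocks in $B$ gives
$$\lambda_C(x')=\lambda'_{\sigma_kC}(y').\tag{8}$$
This proves $(\mathrm H_{k+1})$.

*Conclusion.* Since $W_s=0$ and $W'_s=0$, the map $\sigma=\sigma_s$ is a bijection $E\to E'$. It preserves sources and targets, and by (7) it preserves idle edges. By (7) and matching, any walk of at most $t_{s+1}$ edges from $x$ and its $\sigma$-image from $y$ end in a $t_{s+1}$-pair. At that pair the observables agree, and corresponding rates agree by (8).

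Take a walk frame in $\mathcal N$ at the mode of $x$, and take the frame in $\mathcal N'$ given by the $\sigma$-images of its walks. The points in Lemma 19 are reached by corresponding walks of at most $(2\delta+1)s\le3s^2-s=t_{s+1}$ edges. So that lemma applies. ∎

Moving a bisimilar pair to typical states does not yet prove the theorem. Two states in different orbits could enter the same orbit on the way. The next lemma shows how to prevent this.

**Lemma 22 (Steering).** *Suppose that $\mathcal N$ and $\mathcal N'$ coincide, except possibly for their sets of states, and let $G$ be their symmetry group. Call a pair $(x,y)\in\Omega\times\Omega'$* bad *if $x\sim y$ and $Gx\ne Gy$.*

*Let $(x,y)$ be a bad pair of states of depth $t$. Let $z^*$ be the endpoint of a walk of $t$ edges from $x$. Then some walks of $t$ edges from $x$ and $y$ end in a bad pair $(x',y')$ such that $Gx'\cup Gy'$ contains a point within distance $4s^3$ of $z^*$.*

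*Proof.* We first describe one move. Let $(x_1,y_1)$ be a bad pair of depth 0 in mode $q$, and put $O=Gx_1\cup Gy_1$. Let $z\in O$. Let $e\in E_{qq'}$ be such that $v_e$ is a vertex of the polytope
$$K_{qq'}=\operatorname{conv}\{v_{e'}:e'\in E_{qq'}\}.$$

*Claim.* One edge on each side leads to a bad pair whose two orbits together contain a point
$$z+(j+1)v_e-(v_{e_1}+\dots+v_{e_j}),\qquad 0\le j<2s,\quad e_1,\dots,e_j\in E_{qq'}.\tag{9}$$

Choose a linear form $\ell$ on $U$ with $\ell(v_e)>\ell(v_{e'})$ for all other $e'\in E_{qq'}$. By averaging, we may assume that $\ell$ is invariant under the stabilizer of $e$ in $G$. This stabilizer has index at most $s$. Hence $\ell$ takes at most $s$ values on an orbit, and at most $2s$ values on $O$.

A *climb* replaces the current point $z_1\in O$ by a point $z_1+v_e-v_{e'}$ that again lies in $O$, where $e'\in E_{qq'}\setminus\{e\}$. Each climb increases $\ell$. Starting from $z$, after some $j<2s$ climbs we therefore reach a point $\hat z\in O$ from which no climb is possible. The point $\hat z+v_e$ has the form (9).

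Suppose that $\hat z=gx_1$; the case $\hat z\in Gy_1$ is symmetric. Move $x_1$ along the edge $g^{-1}e$, and match this move from $y_1$. The orbit of the first new state contains $\hat z+v_e$. If the new states were in the same orbit, we would have
$$\hat z+v_e=g'y_1+v_{e'}\qquad\text{for some }g'\in G,\ e'\in E_{qq'}.$$
If $e'=e$, this contradicts $Gx_1\ne Gy_1$. If $e'\ne e$, it gives a climb from $\hat z$. So the new pair is bad, and the claim follows.

We now iterate the claim. Let $K$ be the Minkowski sum of all nonempty $K_{qq'}$, of which there are at most $s$. Fix $b\in2s^2K$. Write $K_i=K_{qq'}$ if the $i$-th edge of the given walk lies in $E_{qq'}$. After $i$ moves we maintain a bad pair whose orbits contain a point $z_i$ with
$$z^*+b-z_i\in2s^2K+K_{i+1}+\dots+K_t.\tag{10}$$
Initially we take $z_0=x$.

Let $i<t$. In (10), collect all summands that belong to the pair of modes of the $(i+1)$-th edge. By convexity they sum to $mK_{i+1}$ for some integer $m>2s^2$. Their contribution to $z^*+b-z_i$ is thus a nonnegative combination of vertices of $K_{i+1}$ with total weight $m$. There are at most $s$ vertices, so some vertex $v_e$ has weight at least $2s$.

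Apply the claim to $z_i$ and $e$, and let $z_{i+1}$ be the point (9). In the combination, this removes weight $j+1\le2s$ from $v_e$ and adds weight 1 to each of $v_{e_1},\dots,v_{e_j}$. The result is a nonnegative combination with total weight $m-1$, so it lies in $(m-1)K_{i+1}$. This is (10) for $i+1$.

Finally, $z_t-z^*$ is the difference of two elements of $2s^2K$. Each has norm at most $2s^3$. ∎

**Proof of Theorem 13.** The "if" direction follows from Propositions 7 and 11. For the converse, let $x\sim y$ be states of depth $N$ in the reduced systems. Put $r_1=(\Lambda+1)r_0+2$. Each of the two constructions below uses at most $\Lambda(r_1+4s^3)+\Lambda r_0$ moves. Moreover,
$$\Lambda(r_1+4s^3)+\Lambda r_0+r_0\le2\Lambda^2r_0=34848\,s^{2\delta+16}\le N.$$
So every state that we visit has depth $r_0$.

*The systems are isomorphic.* By Lemma 20, move $x$ to an $r_1$-typical state, matching the moves from $y$. Then move the second state to an $r_0$-typical state along at most $\Lambda r_0$ edges, matching from the first. By (T2), the first state remains $r_0$-typical. Lemma 21 gives an isomorphism. We use it to identify the two systems, apart from their sets of states.

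*The original states are in one orbit.* Suppose instead that $(x,y)$ is bad. By Lemma 20, choose a walk from $x$ to an $(r_1+4s^3)$-typical point. Lemma 22, with (T2) and (T3), gives a bad pair with an $r_1$-typical member. By symmetry, assume that this is the first member.

Choose a walk of at most $\Lambda r_0$ edges from the second member to an $r_0$-typical point. Follow it, matching each move from the first member, and stop before any move that would put the two states in one orbit. Let $(x',y')$ be the final pair. It is bad, and $x'$ is $(r_0+2)$-typical.

If the walk was completed, then $y'$ is $r_0$-typical. Otherwise $x'+v_e=g(y'+v_{e'})$ for some edges $e,e'$ and some $g\in G$. Then $\|gy'-x'\|\le2$, so $y'$ is again $r_0$-typical, by (T2) and (T3). In both cases Lemma 21 gives $y'\in Gx'$, a contradiction. ∎

**Proof of Corollary 14.** Part 1 is Theorem 13 with $\mathcal N'=\mathcal N$. Part 2 follows because every lumping refines $\sim$ and every orbit has at most $|G|$ points.

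For part 3, fix $t$ and choose $x$ such that $\bar x$ has depth $N+2sdt$. Take a walk frame of $\bar{\mathcal N}$ at the mode of $x$, and choose linearly independent vectors $c_1,\dots,c_d$ among the $c_e$. The $t^d$ points $\bar x+\sum_in_ic_i$ with integers $0\le n_i<t$ are distinct and have depth $N$.

Transitions of the reduction lift to $\mathcal N$. So each of these points is the image of a state reachable from $x$ in at most $2sdt$ transitions. By part 2, the quotient chain of any lumping reaches at least $t^d/|G|$ states from the block of $x$ within that many transitions. A chain in $\mathbb Z^m$ with finitely many jump vectors reaches only $O(t^m)$ states, uniformly in the starting state. Letting $t\to\infty$ gives $m\ge d$. ∎

### A.3 Graph Isomorphism

**Proof of Theorem 18.** *Reduction to graph isomorphism.* Compute both reductions. By Theorem 13, we must decide whether an isomorphism maps $\bar x$ to $\bar y$. The answer is negative if their modes differ, or if some pair of modes is joined by an edge in only one of the systems.

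Otherwise let $q_0$ be the common mode. For each $q$, choose a shortest sequence of modes from $q_0$ to $q$ and one back, the same in both systems. Define $p_q$ and $\tilde p_q$ by summing, along these sequences, the averages of the parallel edge vectors. Every isomorphism maps the resulting frame of the first system to that of the second. Hence the required isomorphism exists exactly when some bijection $\sigma$ satisfies the hypothesis of Lemma 19 for these frames.

Colour each tuple of edges $(e_0,e_1,\dots,e_j)$ with $0\le j\le\delta$. The colour records the source $q$ of $e_0$, its target, and whether it is idle. It also records the values of $h$ and $\lambda_{e_0}$ at
$$\bar x+p_q+c_{e_1}+\dots+c_{e_j}.$$
Do the same for $\bar y$. The bijections in question are precisely the colour-preserving ones. The two relational structures are computable in polynomial time. Isomorphism of explicitly given finite relational structures reduces in polynomial time to graph isomorphism [15].

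*Hardness.* Let $\Gamma$ be the disjoint union of two nonempty graphs $\Gamma_1$ and $\Gamma_2$, with vertices $1,\dots,k$. Take species $X_1,\dots,X_k,Y$ and observe $x_Y$. For all vertices $i$ and all edges $ij$ of $\Gamma$, take the reactions
$$\emptyset\xrightarrow{1}X_i,\qquad 2X_i\xrightarrow{k}2X_i+Y,\qquad X_i+X_j\xrightarrow{1}X_i+X_j+Y.$$
Exactly one edge of the jump system changes $x_Y$. Its rate is
$$k\sum_ix_i(x_i-1)+\sum_{ij}x_ix_j.$$
The Hessian of this rate is $2kI$ plus the adjacency matrix of $\Gamma$. It is strictly diagonally dominant, hence nonsingular. So $W_1=0$ and the system is reduced.

A symmetry fixes the edge that changes $x_Y$, and therefore permutes the vectors $\mathbf 1_{X_i}$. This permutation preserves the Hessian, so it is an automorphism of $\Gamma$. Conversely, every automorphism of $\Gamma$ gives a symmetry by permuting coordinates. By Proposition 11 there are no other symmetries.

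Let $x$ have $N+1$ copies of each species of $\Gamma_1$ and $N$ copies of every other species. Define $y$ in the same way from $\Gamma_2$. No reaction decreases a count, so both states have every depth. By Theorem 13, $x\sim y$ exactly when an automorphism of $\Gamma$ maps $\Gamma_1$ onto $\Gamma_2$. This holds if and only if $\Gamma_1$ and $\Gamma_2$ are isomorphic. ∎
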